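\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\e{{\varepsilon}}
\def\p{\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{A short proof of the generalized combined effect
for one dimensional semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kido, Sasaki, Takamatsu and Takamura determined the order of the lifespan of small
classical solutions of $u_{tt}-u_{xx}=A|u_t|^p|u|^q+B|u|^r$.
We give a short, self-contained proof of their theorems.
All the lower bounds follow from one step function which majorizes the source term.
All the upper bounds follow from one elementary integral inequality, applied twice.
When the initial speed has zero integral, the proof also removes
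the sign and shape conditions on the data from the blow-up result.
\end{abstract}

\section{Introduction}

We study the initial value problem
\begin{equation}\label{IVP}
\left\{
\begin{array}{ll}
u_{tt}-u_{xx}=A|u_t|^p|u|^q+B|u|^r & \mbox{in}\ \R\times(0,T),\\
u(x,0)=\e f(x),\quad u_t(x,0)=\e g(x), & x\in\R,
\end{array}
\right.
\end{equation}
with $p,q,r>1$, $A,B>0$, compactly supported data and a small parameter $\e>0$.
The lifespan $T(\e)$ is the supremum of those $T$ for which (\ref{IVP}) has
a classical solution, that is, a solution in $C^2(\R\times[0,T])$.
Kido, Sasaki, Takamatsu and Takamura \cite{KSTT} showed that
\begin{equation}\label{lifespan}
c\e^{-\theta}\le T(\e)\le C\e^{-\theta},
\end{equation}
where
\begin{equation}\label{theta1}
\theta=\min\left\{p+q-1,\frac{r-1}{2}\right\}
\quad\mbox{if}\ \int_\R g(x)dx\ne0
\end{equation}
and
\begin{equation}\label{theta2}
\theta=
\begin{cases}
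p+q-1 & \mbox{for}\ p+q\le\dfrac{r+1}{2},\\[2mm]
\dfrac{(p+q)(r-1)}{r+1} & \mbox{for}\ \dfrac{r+1}{2}\le p+q\le r,\\[2mm]
\dfrac{r(r-1)}{r+1} & \mbox{for}\ p+q\ge r
\end{cases}
\quad\mbox{if}\ \int_\R g(x)dx=0.
\end{equation}
Their lower bound holds for all data. Their upper bound is proved
when $\int_\R g\,dx>0$, and when $g\equiv0$ and $f\ge0$ satisfies a condition on its shape.
The purpose of this paper is to give a simple proof of all these results.
Our upper bound holds for all nontrivial data with $\int_\R g\,dx\ge0$.
As in the theorems of \cite{KSTT}, only the lower bound is asserted when $\int_\R g\,dx<0$.

Let us recall the background.
The case $A=0$ is due to Zhou \cite{Zhou92},
and the blow-up for the term $|u_t|^p$ alone to Zhou \cite{Zhou01}.
When $(r+1)/2<p+q<r$, the lifespan given by (\ref{theta2}) is shorter than
the one for either term alone. This is the ``generalized combined effect''.
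The combined effect was found in higher dimensions by Han and Zhou \cite{HZ14};
see Hidano, Wang and Yokoyama \cite{HWY16} for the matching lower bound.
In one dimension, the case $q=0$ was settled by Morisawa, Sasaki and Takamura \cite{MST}.
These results led Takamatsu \cite{Takamatsu} to improve the general theory
of Li, Yu and Zhou \cite{LYZ92} for smooth nonlinear terms.
A survey is given by Takamura \cite{Survey}.

The only proof of (\ref{lifespan}) known to us is that of \cite{KSTT},
which is also outlined in \cite{Survey}.
Its existence part is an iteration in weighted $L^\infty$ spaces in the manner of John \cite{John79}.
It uses different spaces for (\ref{theta1}) and (\ref{theta2}),
and imposes separate smallness conditions for the boundedness and the convergence
of the iterates and of their derivatives.
Its blow-up part combines known results for the single terms,
a further pointwise iteration, and the improved Kato lemma of Takamura \cite{Takamura15}.

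Our proof is organized around one number $\eta$, the size of the solution inside the light cone.
Up to time $T$, the solution has size $\e$ on two strips of fixed width along the cone.
The source on these strips, together with the free wave, produces
\[
\eta\approx\e\left|\int_\R g\,dx\right|+\e^{\min\{p+q,r\}}T
\]
in the interior. The strips survive while $\e^{p+q-1}T$ is small,
and the interior survives while $\eta^{r-1}T^2$ is small.
These two conditions give all the cases of (\ref{theta1}) and (\ref{theta2}).
For existence, we take the source as the unknown and bound it by
$\eta/T$ on the strips and $\eta/T^2$ in the interior.
Smallness is needed only for the invariance of this bound,
not for convergence or regularity.
For blow-up, an inequality between two values of the solution, (\ref{twopoint}) below,
takes the place of the sign and shape conditions.

Several ingredients are borrowed.
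The division into strips and interior appears in \cite{MST,KSTT,Takamatsu},
and the bounded time in which a characteristic crosses a strip
is also exploited by Kaabi \cite{Kaabi} for a different equation.
The exponentially weighted norm is Bielecki's \cite{Bielecki},
and the regularity step is the fibre contraction argument of Hirsch and Pugh \cite{HP}.
Our estimate on the strip adapts the argument of Zhou \cite{Zhou01},
in the version for product terms which the Appendix of \cite{KSTT} reproduces from his preprint.
The idea of feeding the output of the first nonlinear term into the second is from \cite{HZ14},
and comparison with an ordinary differential equation in a backward cone
goes back to Keller \cite{Keller}.
No result of these papers is used without proof.

Section 2 contains the preliminaries and the two theorems.
Section 3 reduces the lower bound to an existence criterion, which is proved in Section 4.
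Section 5 proves the upper bound.

\section{Preliminaries and main results}

We always assume that $p,q,r>1$, $A,B>0$ and
\begin{equation}\label{data}
(f,g)\in C_0^2(\R)\times C_0^1(\R),\quad
\mbox{supp}\,f\cup\mbox{supp}\,g\subset[-R,R],\quad R\ge1.
\end{equation}
Positive constants $c,C$ depend only on $f,g,p,q,r,A,B,R$ and may change from line to line. Set
\[
m:=p+q,\quad \mu:=\min\{m,r\},\quad G:=\frac12\int_\R g(x)dx,
\]
\[
F(u,w):=A|w|^p|u|^q+B|u|^r,
\]
and note that $F\in C^1(\R^2)$. The free wave
\[
u^0(x,t):=\frac12\{f(x+t)+f(x-t)\}+\frac12\int_{x-t}^{x+t}g(y)dy
\]
is bounded, together with its derivatives up to second order.
Divide the half plane $t\ge0$ into the exterior, the strips and the interior,
\[
E:=\{t-|x|<-R\},\quad S:=\{-R\le t-|x|\le R\},\quad D:=\{t-|x|>R\}.
\]
Then $u^0=0$ in $E$, while $u^0=G$ and $u^0_t=0$ in $D$.

Let $\Gamma(x,t):=\{(y,s):s\ge0,\ |y-x|\le t-s\}$ be the backward triangle.
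It lies in $E$ if $(x,t)\in E$. For continuous $h$, put
\begin{align*}
L(h)(x,t)&:=\frac12\iint_{\Gamma(x,t)}h(y,s)\,dyds,\\
L'(h)(x,t)&:=\p_tL(h)(x,t)=\frac12\int_0^t\{h(x+t-s,s)+h(x-t+s,s)\}ds.
\end{align*}
We have $(\p_t\pm\p_x)L(h)=\int_0^th(x\pm(t-s),s)ds$.
Hence, if $h_x$ also exists and is continuous, then $L(h)\in C^2$,
$(\p_t^2-\p_x^2)L(h)=h$, and $\p_x$ commutes with $L$ and $L'$ on $h$.

By d'Alembert's formula, every classical solution of (\ref{IVP}) satisfies
\begin{equation}\label{integral}
u=\e u^0+L(F(u,u_t)),\qquad u_t=\e u_t^0+L'(F(u,u_t)).
\end{equation}
It also satisfies
\begin{equation}\label{support}
u(x,t)=0\quad\mbox{for}\ |x|\ge t+R.
\end{equation}
Indeed, fix a backward triangle in $E$, and let $n(t)$ be the maximum of $|u|+|u_t|$
over its section at time $t$.
On this compact set, $F(u,u_t)$ is at most a constant times $|u|+|u_t|$.
By (\ref{integral}), $n(t)$ is at most a constant times $\int_0^tn(s)ds$,
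so $n\equiv0$ by Gronwall's inequality.

The main results are the following, with $\theta$ given by (\ref{theta1}) and (\ref{theta2}).

\begin{thm}\label{thm:lower}
Assume (\ref{data}). There are constants $c,\e_0>0$ such that, for $0<\e\le\e_0$,
problem (\ref{IVP}) has a classical solution on $[0,T]$ whenever $T\le c\e^{-\theta}$.
\end{thm}

\begin{thm}\label{thm:upper}
Assume (\ref{data}), $(f,g)\not\equiv(0,0)$ and $\int_\R g(x)dx\ge0$.
There is a constant $C>0$ such that, for $0<\e\le1$,
problem (\ref{IVP}) has no classical solution on $[0,T]$ whenever $T\ge C\e^{-\theta}$.
\end{thm}

\begin{rem}\label{rem:theta}
{\rm Theorem \ref{thm:lower} is Theorems 2.1 and 2.2 of \cite{KSTT},
and Theorem \ref{thm:upper} contains Theorems 2.3 and 2.4 there.
The inequality $m-1\le m(r-1)/(r+1)$ is equivalent to $m\le(r+1)/2$.
Hence (\ref{theta1}) and (\ref{theta2}) can be written as
\begin{equation}\label{theta}
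\theta=
\begin{cases}
\min\{m-1,\ (r-1)/2\} & \mbox{if}\ G\ne0,\\
\min\{m-1,\ \mu(r-1)/(r+1)\} & \mbox{if}\ G=0.
\end{cases}
\end{equation}
In both cases $\theta\le m-1$ and $\theta<r-1$, so that $0<\theta\le\mu-1$.}
\end{rem}

\section{Proof of Theorem \ref{thm:lower}}

We use the following criterion, whose proof is given in the next section.

\begin{prop}\label{prop:existence}
There is a constant $\delta\in(0,1]$, depending only on $f$, $g$, $p$, $q$, $r$, $A$, $B$, $R$,
with the following property.
Let $T\ge1$ and $0<\eta\le\e\le1$, with $\eta=\e$ if $G\ne0$. If
\begin{equation}\label{small}
\e^\mu T\le\delta\eta\quad\mbox{and}\quad\eta^{r-1}T^2\le\delta,
\end{equation}
then (\ref{IVP}) has a classical solution on $[0,T]$.
\end{prop}

Let $0<\e\le\e_0:=\delta^{1/\theta}$ and $T:=\delta\e^{-\theta}\ge1$. Choose
\[
\eta:=\e\quad\mbox{if}\ G\ne0,\qquad \eta:=\e^{\mu-\theta}\quad\mbox{if}\ G=0.
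\]
Since $\theta\le\mu-1$, we have $\e^{\mu-\theta}\le\eta\le\e$,
which gives the first condition in (\ref{small}).
The quantity $\eta^{r-1}T^2$ equals $\delta^2\e^{r-1-2\theta}$ if $G\ne0$,
and $\delta^2\e^{\mu(r-1)-\theta(r+1)}$ if $G=0$.
By (\ref{theta}), the exponent of $\e$ is nonnegative in both cases,
which gives the second condition.
Thus the theorem holds with $c=\delta$.
\hfill$\Box$

\section{Proof of Proposition \ref{prop:existence}}

Set
\[
K:=3R+\sup_{\R\times[0,\infty)}(|u^0|+|u_t^0|),\qquad
\delta:=\min\{1,(AK^m+BK^r)^{-1}\}.
\]
Let $X$ be the space of bounded continuous functions on $\R\times[0,T]$, and let
\[
\mathcal B:=\left\{h\in X\ :\ h=0\ \mbox{in}\ E,\quad
|h|\le\frac{\eta}{T}\ \mbox{in}\ S,\quad |h|\le\frac{\eta}{T^2}\ \mbox{in}\ D\right\}.
\]
This set contains $0$ and is closed under uniform convergence. For $h\in\mathcal B$, define
\[
u_h:=\e u^0+L(h),\quad w_h:=\p_tu_h=\e u_t^0+L'(h),\quad N(h):=F(u_h,w_h).
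\]
If $N(h)=h$ and $h_x$ exists and is continuous, then $u_h$ is a classical solution of (\ref{IVP}).
We shall find such an $h$.

\medskip\noindent
{\bf The invariance of $\mathcal B$.}
Let $h\in\mathcal B$. Each time section of $S$ has length at most $4R$,
and $D\cap\{t\le T\}$ has area at most $T^2$. Also $|h|\le\eta/T$ everywhere. Hence
\[
|L(h)|\le\frac12\left(4RT\cdot\frac{\eta}{T}+T^2\cdot\frac{\eta}{T^2}\right)\le3R\eta,
\qquad |L'(h)|\le\eta.
\]
For $(x,t)\in D$, each backward characteristic $y=x\pm(t-s)$ spends time at most $R$ in $S$.
Indeed, $s\pm y=t\pm x>R$ along it,
so $(y,s)\in S$ requires $|s\mp y|=|2s-t\mp x|\le R$. Therefore
\[
|L'(h)|\le R\cdot\frac{\eta}{T}+T\cdot\frac{\eta}{T^2}\le\frac{2R\eta}{T}\quad\mbox{in}\ D.
\]
In $D$ we have $u^0_t=0$ and $\e|u^0|=\e|G|=\eta|G|$. Adding the free wave, we obtain
\begin{equation}\label{bounds}
|u_h|,|w_h|\le K\e\ \ \mbox{everywhere},\qquad
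|u_h|\le K\eta,\ \ |w_h|\le\frac{K\eta}{T}\ \ \mbox{in}\ D,
\end{equation}
and $u_h=w_h=0$ in $E$. So $N(h)=0$ in $E$. In $S$, the first condition in (\ref{small}) gives
\[
|N(h)|\le(AK^m+BK^r)\e^\mu\le\frac{\eta}{T}.
\]
In $D$, we use $\eta^mT^{-p}\le\e^\mu T^{-1}\le\delta\eta T^{-2}$
and $\eta^r\le\delta\eta T^{-2}$ to get
\[
|N(h)|\le AK^m\eta^mT^{-p}+BK^r\eta^r\le\frac{\eta}{T^2}.
\]
Thus $N(h)\in\mathcal B$.

\medskip\noindent
{\bf The fixed point.}
By (\ref{bounds}), $(u_h,w_h)$ takes values in $[-K,K]^2$.
Let $\Lambda$ bound $|F_u|$ and $|F_w|$ on this square.
Put $\lambda:=1+4\Lambda$ and give $X$ the norm
\[
\|h\|:=\sup_{\R\times[0,T]}e^{-\lambda t}|h(x,t)|,
\]
which is equivalent to the supremum norm.
Since $\int_0^t(t-s)e^{\lambda s}ds\le\lambda^{-2}e^{\lambda t}$
and $\int_0^te^{\lambda s}ds\le\lambda^{-1}e^{\lambda t}$, we have
\begin{equation}\label{contraction}
\Lambda\left(\|L(v)\|+\|L'(v)\|\right)\le\frac{2\Lambda}{\lambda}\|v\|\le\frac12\|v\|
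\quad\mbox{for}\ v\in X.
\end{equation}
Hence $N$ is a contraction of $\mathcal B$.
The iterates $h_0:=0$, $h_{j+1}:=N(h_j)$ converge uniformly to a fixed point $h\in\mathcal B$.

\medskip\noindent
{\bf The regularity of the fixed point.}
For $z\in\mathcal B$, define an affine map of $X$ by
\[
\mathcal M_z(v):=F_u(u_z,w_z)\{\e u_x^0+L(v)\}+F_w(u_z,w_z)\{\e u_{tx}^0+L'(v)\}.
\]
By (\ref{contraction}), it has Lipschitz constant at most $1/2$.
By induction, $v_j:=\p_xh_j$ exists, belongs to $X$ and satisfies $v_{j+1}=\mathcal M_{h_j}(v_j)$.
Let $v\in X$ be the fixed point of $\mathcal M_h$. Then
\[
\|v_{j+1}-v\|\le\frac12\|v_j-v\|+\|\mathcal M_{h_j}(v)-\mathcal M_h(v)\|.
\]
The last term tends to $0$, because $(u_{h_j},w_{h_j})\to(u_h,w_h)$ uniformly
and $F_u,F_w$ are uniformly continuous on $[-K,K]^2$.
Hence $v_j\to v$ uniformly, and so $h_x=v$ is continuous.
\hfill$\Box$

\begin{rem}
{\rm We have used only that $F\in C^1(\R^2)$ and $|F(u,w)|\le A|w|^p|u|^q+B|u|^r$
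with $p\ge1$, $q\ge0$, $p+q>1$ and $r>1$.
So Theorem \ref{thm:lower} remains true when $|u_t|^p|u|^q$ is replaced with
$u_t|u|^q$ ($p=1$), $|u_t|^pu$ ($q=1$) or $u_tu$ ($p=q=1$).
These terms were left aside in \cite{KSTT}.}
\end{rem}

\section{Proof of Theorem \ref{thm:upper}}

We need one standard fact.

\begin{lem}\label{lem:ode}
Let $\sigma>1$, $k\in\{1,2\}$ and $a,b,\ell>0$.
Suppose that a continuous function $Y\ge0$ satisfies
\[
Y(t)\ge a+b\int_{t_0}^t(t-s)^{k-1}Y(s)^\sigma ds\quad\mbox{for}\ t_0\le t\le t_0+\ell.
\]
Then $a^{\sigma-1}b\,\ell^k$ is bounded by a constant depending only on $\sigma$ and $k$.
\end{lem}

\noindent{\bf Proof.}
Put $d_j:=\{2kb^{-1}(2^ja)^{1-\sigma}\}^{1/k}$ and $t_{j+1}:=t_j+d_j$ for $j\ge0$.
If $Y\ge2^ja$ for $t\ge t_j$, which is true for $j=0$, then
$Y\ge b(2^ja)^\sigma d_j^k/k=2^{j+1}a$ for $t\ge t_{j+1}$.
Since $Y$ is bounded, some $t_j$ exceeds $t_0+\ell$.
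Hence $\ell\le\sum_{j\ge0} d_j=d_0\sum_{j\ge0}2^{-j(\sigma-1)/k}$, which is the claim.
\hfill$\Box$

\medskip
Let $u$ be a classical solution on $[0,T]$ with $0<\e\le1$.
It suffices to show that $T\le C\e^{-\theta}$, so we may assume that $T\ge24R$.
Write $u=\e u^0+V$, where $V:=L(F(u,u_t))$.
Since $F\ge0$ and $\Gamma(x,t)$ grows with $t$,
the function $V$ is nonnegative and nondecreasing in $t$.

For $y\ge R$ and $\beta\ge-R$, we have
\[
u^0(y,y+\beta)=\phi(\beta):=\frac12f(-\beta)+\frac12\int_{-\beta}^\infty g(z)dz,
\]
and $\phi(\beta)=G\ge0$ for $\beta\ge R$.
As the data are nontrivial and compactly supported, $g-f'$ and $g+f'$ do not both vanish identically.
The reflection $x\mapsto-x$ interchanges them and preserves the equation and $G$.
Since $2\phi'(\beta)=(g-f')(-\beta)$, we may therefore assume that $\phi\not\equiv0$ on $[-R,R]$.

\medskip\noindent
{\bf The estimate along the strip.}
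For $R\le y\le T-3R$, set $I_y:=[y-R,y+3R]$ and
\[
M(y):=\max_{s\in I_y}|u(y,s)|,\qquad H(y):=\int_{I_y}F(u,u_t)(y,s)\,ds.
\]
Let $|\beta|\le R$. The monotonicity of $V$ and $\phi(\beta+2R)=G\ge0$ give
\[
0\le V(y,y+\beta)\le V(y,y+\beta+2R)\le u(y,y+\beta+2R).
\]
Since $\e\phi(\beta)=u(y,y+\beta)-V(y,y+\beta)$, it follows that
\begin{equation}\label{twopoint}
\e|\phi(\beta)|\le|u(y,y+\beta)|+|u(y,y+\beta+2R)|.
\end{equation}
Taking the $L^\infty$ and $L^r$ norms in $\beta\in[-R,R]$, we obtain
\begin{equation}\label{first}
M(y)\ge c\e,\qquad\int_{I_y}|u(y,s)|^rds\ge c\e^r.
\end{equation}

Next, $|u(y,s)|^{m/p}$ is a $C^1$ function of $s$ which vanishes at $s=y-R$ by (\ref{support}).
So H\"older's inequality yields
\[
M(y)^m\le\left(\frac mp\int_{I_y}|u|^{q/p}|u_t|\,ds\right)^p
\le C\int_{I_y}|u_t|^p|u|^q\,ds.
\]
Together with (\ref{first}), this shows that
\begin{equation}\label{H}
H(y)\ge cM(y)^m\quad\mbox{and}\quad H(y)\ge c\e^\mu.
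\end{equation}

If $x\ge R$ and $x+3R\le t\le T$, then $\Gamma(x,t)$ contains the parallelogram
\[
P_x:=\{(y,s)\ :\ R\le y\le x,\ s\in I_y\}.
\]
Hence, for $R\le x\le T-3R$,
\[
M(x)\ge u(x,x+3R)\ge V(x,x+3R)\ge\frac12\int_R^xH(y)dy\ge c\int_R^xM(y)^mdy.
\]
Averaging this with (\ref{first}), we get $M(x)\ge c\e+c\int_R^xM(y)^mdy$.
Lemma \ref{lem:ode} with $k=1$, $\sigma=m$ and $\ell=T-4R\ge T/2$ now gives
\begin{equation}\label{upper1}
T\le C\e^{-(m-1)}.
\end{equation}

\medskip\noindent
{\bf The estimate in the interior.}
Put $\ell:=T/6\ge4R$ and consider the triangle
\[
\Delta:=\{(x,t)\ :\ 5\ell\le t\le6\ell,\ |x-3\ell|\le6\ell-t\}.
\]
Its points satisfy $x-R\ge\ell$ and $t-x\ge\ell>3R$.
So $u^0=G$ on $\Delta$, and $\Delta$ does not meet any $P_x$.
Let $Y(t)$ be the minimum of $|u|$ over the section of $\Delta$ at time $t$;
it is continuous in $t$.
For $(x,t)\in\Delta$, the triangle $\Gamma(x,t)$ contains the two disjoint sets
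$P_x$ and $\Gamma(x,t)\cap\{s\ge5\ell\}\subset\Delta$.
We use $H\ge c\e^\mu$ on the first and $F\ge BY^r$ on the second to obtain
\[
u(x,t)\ge\e G+c\e^\mu T+B\int_{5\ell}^t(t-s)Y(s)^rds.
\]
Taking the minimum in $x$, we may replace the left-hand side with $Y(t)$.
Lemma \ref{lem:ode} with $k=2$ and $\sigma=r$ gives
\begin{equation}\label{upper2}
(\e G+c\e^\mu T)^{r-1}T^2\le C.
\end{equation}

\medskip\noindent
{\bf The end of the proof.}
If $G>0$, then (\ref{upper2}) implies $T\le C\e^{-(r-1)/2}$.
If $G=0$, it implies $T\le C\e^{-\mu(r-1)/(r+1)}$.
In both cases, (\ref{upper1}) and (\ref{theta}) yield $T\le C\e^{-\theta}$.
\hfill$\Box$

\end{document}
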